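\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newenvironment{subproof}[1][Proof]{\begin{proof}[#1]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\newcommand{\gcap}{\mathbin{\dot{\cap}}}
\newcommand{\g}{intersectionwise $\chi$-guarding}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Comp}{\mathsf{Comp}}

\title{A characterization of intersectionwise $\chi$-guarding\\ classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
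The \emph{graph-intersection} of two classes of graphs $\cC$ and $\cB$ consists of the graphs $G\cap H$ with $G\in\cC$ and $H\in\cB$. A hereditary class is \emph{\g} if its graph-intersection with each $\chi$-bounded class is again $\chi$-bounded. Chaniotis, Koerts, and Spirkl asked which classes have this property. They showed that every \emph{decomposable} class does, and they settled the case of one forbidden induced subgraph.

We answer their question for all hereditary classes: a class is \g{} if and only if it is decomposable. Moreover, it is enough to test a class against comparability graphs, chordal graphs, and line graphs. It follows that every \g{} class is polynomially $\chi$-bounded, and that graph-intersection with such a class preserves polynomial $\chi$-boundedness.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Basic notation and terminology}

All graphs are finite and simple, and every class of graphs is hereditary. We write $[k]$ for $\{1,\ldots,k\}$. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$, and \emph{$\cH$-free} if it is $H$-free for all $H\in\cH$. The chromatic number, clique number, and independence number are denoted by $\chi$, $\omega$, and $\alpha$. For $X\subseteq V(G)$ we abbreviate $\alpha(G[X])$ to $\alpha_G(X)$, and $N(v)$ is the set of neighbors of $v$. Two disjoint sets of vertices are \emph{complete} (respectively \emph{anticomplete}) to each other if all (respectively none) of the possible edges between them are present. The Ramsey number $R(s,t)$ is the least $n$ such that all $n$-vertex graphs have a clique of size $s$ or an independent set of size $t$.

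The \emph{comparability graph} of a partial order joins every two distinct comparable elements, and $\Comp$ denotes the class of these graphs. A graph is \emph{chordal} if it has no induced cycle of length four or more. The \emph{trivially perfect} graphs are those which can be built from single vertices by taking disjoint unions and adding universal vertices.

A class is \emph{$\chi$-bounded} if some non-decreasing function $f$, called a \emph{$\chi$-bounding function}, satisfies $\chi(G)\le f(\omega(G))$ for all its members $G$. It is \emph{polynomially $\chi$-bounded} if $f$ can be taken to be a polynomial. Comparability graphs and chordal graphs are perfect, and line graphs are $\chi$-bounded by Vizing's theorem. We will often use the product coloring bound
\begin{equation}\label{eq:product}
\chi(G_1\cup\dots\cup G_k)\le \chi(G_1)\cdots\chi(G_k).
\end{equation}

\subsection{Graph-intersection and \texorpdfstring{$\chi$}{chi}-boundedness}

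For graphs $G$ and $H$, let $G\cap H:=(V(G)\cap V(H),E(G)\cap E(H))$. The \emph{graph-intersection} of two classes is $\cC\gcap\cB:=\{G\cap H: G\in\cC,\ H\in\cB\}$. Burling's construction \cite{Burling} shows that this operation can destroy $\chi$-boundedness. Gy\'arf\'as \cite[Section 5]{Gyarfas} began the study of when it does not; for more recent work on Boolean combinations of graphs and $\chi$-boundedness see \cite{ABHSZ,ABSZ}.

Chaniotis, Koerts, and Spirkl \cite{CKS} (see also the thesis \cite{Thesis}) call a class $\cC$ \emph{\g} if $\cC\gcap\cB$ is $\chi$-bounded whenever $\cB$ is. The first of their two main questions is: \emph{Which classes are \g?}

Their sufficient condition is as follows. A graph is \emph{$(t,k,r)$-decomposable} if it is a union of $t$ graphs, each of which has a vertex coloring with $k$ colors in which every monochromatic component has independence number less than $r$. A class is \emph{decomposable} if there is one triple $(t,k,r)$ which works for all its members.

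\begin{theorem}[{Chaniotis, Koerts, and Spirkl \cite[Theorem 3.1]{CKS}}]\label{thm:sufficient}
Every decomposable class is \g.
\end{theorem}

They also found the following obstructions.

\begin{theorem}[{Chaniotis, Koerts, and Spirkl \cite[Sections 4.1 and 4.2]{CKS}}]\label{thm:obstructions}
Neither of the following classes is $\chi$-bounded:
\begin{enumerate}[label=(\alph*),nosep]
\item the graph-intersection of the complete multipartite graphs with the line graphs;
\item the graph-intersection of the trivially perfect graphs with the chordal graphs.
\end{enumerate}
\end{theorem}

From these and related examples they derived four necessary conditions for classes with finitely many forbidden induced subgraphs. They then proved that the $H$-free graphs form an \g{} class exactly when $H$ is $P_2$, $P_3$, or edgeless \cite[Theorem 5.1]{CKS}, and they announced partial results for two forbidden induced subgraphs. To our knowledge, no characterization for general classes was known.

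\subsection{Main results}

We prove the converse of Theorem~\ref{thm:sufficient}, with no assumption on the forbidden induced subgraphs.

\begin{theorem}\label{thm:main}
For every class of graphs $\cC$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\cC$ is \g.
\item The graph-intersections of $\cC$ with the comparability graphs, with the chordal graphs, and with the line graphs are all $\chi$-bounded.
\item Some complete multipartite graph is not in $\cC$, some trivially perfect graph is not in $\cC$, and $\cC\gcap\Comp$ is $\chi$-bounded.
\item There is an integer $k$ such that every $G\in\cC$ has $k$ partitions of its vertex set with two properties: every part $P$ satisfies $\alpha_G(P)\le k$, and deleting all edges which have both ends in a common part leaves a graph of chromatic number at most $k$.
\item $\cC$ is decomposable.
\end{enumerate}
\end{theorem}

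Bria\'nski, Davies, and Walczak \cite{BDW} showed that $\chi$-bounded classes need not be polynomially $\chi$-bounded. No such gap exists for \g{} classes.

\begin{corollary}\label{cor:poly}
Let $\cC$ be an \g{} class. Then $\cC$ is polynomially $\chi$-bounded, and so is $\cC\gcap\cB$ for every polynomially $\chi$-bounded class $\cB$.
\end{corollary}

All the work lies in proving that (iii) implies (iv). The plan is to find partitions such that the edges which lie in no part form a graph of bounded clique number. That graph is a union of boundedly many members of $\cC\gcap\Comp$, and so it has bounded chromatic number. We find the partitions in two steps. First, by linear programming duality and a random construction, we find a $K_{1,t}$-free subgraph with an edge in every large clique. Second, we cover the large cliques of this subgraph by sets of bounded independence number, using each vertex a bounded number of times.

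\subsection{Organization of this paper}

Section~\ref{sec:traps} draws a consequence from a theorem of Chudnovsky, Scott, and Seymour \cite{CSS}. Sections~\ref{sec:starfree} and~\ref{sec:cover} carry out the two steps above, and Section~\ref{sec:proof} combines them to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:poly}. In Section~\ref{sec:limits} we show that some natural simplifications of Theorem~\ref{thm:main} are false, and we pose two problems.

\section{Excluding a complete multipartite graph and a trivially perfect graph}\label{sec:traps}

Let $T_0:=K_1$, and let $T_{h+1}$ be obtained from two disjoint copies of $T_h$ by adding a universal vertex. By induction on its construction, every trivially perfect graph is an induced subgraph of some $T_h$.

The goal of this section is the next lemma. Roughly, it says that if a large clique is revealed one vertex at a time, then some vertex lands in a set of small independence number which was determined beforehand.

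\begin{lemma}\label{lem:traps}
Let $M$ be a complete multipartite graph and let $h\ge0$. There are integers $q\ge2$ and $a\ge 1$ with the following property. In every $\{M,T_h\}$-free graph $G$, one can assign to each non-empty finite sequence $\sigma$ of vertices a set $Z(\sigma)\subseteq V(G)$ such that:
\begin{itemize}[nosep]
\item $\alpha_G(Z(\sigma))\le a$ for all $\sigma$; and
\item if $x_1,\ldots,x_q$ are pairwise adjacent, then $x_j\in Z(\sigma)$ for some $j\in[q]$ and some non-empty subsequence $\sigma$ of $(x_1,\ldots,x_{j-1})$.
\end{itemize}
\end{lemma}

An \emph{anticomponent} of a graph is the complement of a component of its complement. We use the following result.

\begin{theorem}[{Chudnovsky, Scott, and Seymour \cite[1.3]{CSS}}]\label{thm:css}
For all graphs $H$ and $J$ there is an integer $p$ such that the vertex set of every $\{H,J\}$-free graph can be partitioned into at most $p$ sets, each of which either is a single vertex or induces an $F$-free graph for some $F$ which is a component of $H$ or an anticomponent of $J$.
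\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:traps}]
We use induction on $h$. A $T_0$-free graph has no vertices, so the case $h=0$ is trivial. Suppose that $q'$ and $a'$ work for $h$, and let $G$ be $\{M,T_{h+1}\}$-free. Let $p$ be given by Theorem~\ref{thm:css} for the pair $(2T_h,M)$, where $2T_h$ is the disjoint union of two copies of $T_h$. Put $q:=pq'+1$ and $a:=\max\{a',p|V(M)|\}$.

For each vertex $x$, the graph $G[N(x)]$ is $\{2T_h,M\}$-free. The anticomponents of $M$ are edgeless. Hence we may fix a partition of $N(x)$ into at most $p$ parts, each of which has independence number at most $|V(M)|$ or induces a $T_h$-free graph. Let $Z(x)$ be the union of the parts of the first kind. For each remaining part $U$, the induction hypothesis gives an assignment $Z_U$ for $G[U]$. We put $Z(x,\sigma):=Z_U(\sigma)$ for every non-empty sequence $\sigma$ of vertices of $U$. All other sequences are assigned the empty set. The first property is clear.

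Let $x_1,\ldots,x_q$ be pairwise adjacent. If $x_j\in Z(x_1)$ for some $j\ge2$, we are done. Otherwise, $q'$ of the vertices $x_2,\ldots,x_q$ lie in the same remaining part $U$ of $N(x_1)$. By the induction hypothesis, one of them, say $x_j$, lies in $Z_U(\sigma)=Z(x_1,\sigma)$ for a non-empty subsequence $\sigma$ of $(x_2,\ldots,x_{j-1})$ with entries in $U$. This proves Lemma~\ref{lem:traps}.
\end{proof}

\section{Star-free subgraphs with an edge in every large clique}\label{sec:starfree}

This section is devoted to the first step of the proof.

\begin{theorem}\label{thm:starfree}
Let $\cC$ satisfy condition (iii) of Theorem~\ref{thm:main}. There are integers $s$ and $t$ such that every $G\in\cC$ has a $K_{1,t}$-free spanning subgraph $G^*$ with an edge in every clique of $G$ of size $s$.
\end{theorem}

We obtain $G^*$ by rounding a solution of a linear program. If the program is infeasible, we use a dual solution to sample an acyclic digraph inside $G$. Lemma~\ref{lem:traps} shows that few of its directed paths contain large cliques of $G$, and this lets us color most of the digraph with few colors. A union bound over all colorings shows that this is impossible. The union bound adapts, to non-uniform weights, the counting idea behind Dvo\v{r}\'ak's theorem \cite{Dvorak} that graphs of large average degree contain $1$-subdivisions of graphs of large chromatic number; see also \cite{DOW}.

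\begin{proof}[Proof of Theorem~\ref{thm:starfree}]
Choose a complete multipartite graph $M$ and an integer $h$ such that all graphs in $\cC$ are $\{M,T_h\}$-free, and let $q$ and $a$ be given by Lemma~\ref{lem:traps}. Let $f\geq 1$ be an integer-valued $\chi$-bounding function for $\cC\gcap\Comp$. Put
\[
c:=f(q)^4,\qquad s:=c+1,\qquad \delta:=\frac1{2s^2}.
\]
Choose a positive integer $L$ with $e^{\delta L}\ge 8c$, and let $k:=a\,2^{L+4}L^{L+2}$.

Let $G\in\cC$. We will show that there is a function $\xi:E(G)\to\mathbb{R}_{\ge0}$ such that
\begin{align}
\sum_{e\in E(G[K])}\xi(e)&\ge1 &&\text{for every clique $K$ of size $s$,}\label{eq:lp1}\\
\sum_{u\in I}\xi(uv)&\le k &&\text{for every vertex $v$ and every independent set $I\subseteq N(v)$.}\label{eq:lp2}
\end{align}
This suffices. Indeed, let $G^*$ consist of all vertices of $G$ and the edges $e$ with $\xi(e)\ge 1/s^2$. By \eqref{eq:lp1}, it has an edge in every clique of $G$ of size $s$. So the set of leaves of an induced star of $G^*$ contains no clique of $G$ of size $s$. By \eqref{eq:lp2}, that set contains no independent set of $G$ of size $ks^2+1$. Hence $G^*$ is $K_{1,t}$-free for $t:=R(s,ks^2+1)$.

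Suppose that no such $\xi$ exists. By Farkas' lemma, there are non-negative multipliers $\lambda_K$ for the constraints \eqref{eq:lp1} and $\mu_{v,I}$ for the constraints \eqref{eq:lp2} as follows. Write
\[
\nu(uv):=\sum_{K\ni u,v}\lambda_K\quad(u\neq v),\qquad y(v,u):=\sum_{I\ni u}\mu_{v,I},\qquad w(v):=\sum_I\mu_{v,I},
\]
and let $\nu(vv):=0$. Then, after scaling,
\begin{equation}\label{eq:dual}
\sum_K\lambda_K=1,\qquad \sum_v w(v)<\frac1k,\qquad \nu(uv)\le y(u,v)+y(v,u)\ \text{ for all } uv\in E(G).
\end{equation}
Since each $I$ is independent, every vertex $v$ and every $Y\subseteq V(G)$ satisfy
\begin{equation}\label{eq:spread}
\sum_{u\in Y}y(v,u)=\sum_I\mu_{v,I}\,|I\cap Y|\le w(v)\,\alpha_G(Y).
\end{equation}
Call an ordered pair $(v,u)$ \emph{diffuse} if $0<\nu(uv)\le 2y(v,u)$. By \eqref{eq:dual}, if $\nu(uv)>0$, then at least one of $(u,v)$ and $(v,u)$ is diffuse.

Let $m(v):=\sum_u\nu(uv)$, and let $m(X):=\sum_{v\in X}m(v)$ for $X\subseteq V(G)$. Let $W:=\{v:m(v)>0\}$, and note that $m(W)=s(s-1)$. For a sequence $P=(x_0,\ldots,x_\ell)$ of vertices of $W$, define
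\[
\pi(P):=m(x_0)\prod_{i=1}^{\ell}\frac{\nu(x_{i-1}x_i)}{m(x_{i-1})}.
\]
Up to normalization, this is the law of a stationary reversible random walk. In particular, reversing $P$ does not change $\pi(P)$, summing $\pi(P)$ over $x_\ell$ gives $\pi(x_0,\ldots,x_{\ell-1})$, and summing it over $x_0,\ldots,x_{\ell-1}$ gives $m(x_\ell)$.

We say that $P$ is \emph{bad} if all of the following hold:
\begin{itemize}[nosep]
\item $1\le \ell\le L$;
\item some $q$ entries of $P$ are pairwise adjacent in $G$; and
\item all the pairs $(x_{i-1},x_i)$ are diffuse, or all the pairs $(x_i,x_{i-1})$ are diffuse.
\end{itemize}

\begin{claim}\label{cl:bad}
The sum of $\pi(P)$ over all bad sequences $P$ is at most $1/(4L^L)$.
\end{claim}

\begin{subproof}[Proof of Claim~\ref{cl:bad}]
Consider first the bad sequences in which all the pairs $(x_{i-1},x_i)$ are diffuse. Let $Z$ be the assignment from Lemma~\ref{lem:traps}. For $1\le j\le L$, let $Z^*(x_0,\ldots,x_{j-1})$ be the union of the sets $Z(\sigma)$ over all non-empty subsequences $\sigma$ of $(x_0,\ldots,x_{j-1})$. This set has independence number at most $a2^L$. By Lemma~\ref{lem:traps}, every bad sequence has an index $j\in[\ell]$ with $x_j\in Z^*(x_0,\ldots,x_{j-1})$.

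Fix $\ell$ and $j$, and sum first over $x_{j+1},\ldots,x_\ell$. By \eqref{eq:spread} and \eqref{eq:dual}, the corresponding sequences have total weight at most
\begin{align*}
\sum_{x_0,\ldots,x_{j-1}}\pi(x_0,\ldots,x_{j-1})&\sum_{x_j\in Z^*(x_0,\ldots,x_{j-1})}\frac{2y(x_{j-1},x_j)}{m(x_{j-1})}\\
&\le a2^{L+1}\sum_{x_0,\ldots,x_{j-1}}\pi(x_0,\ldots,x_{j-1})\frac{w(x_{j-1})}{m(x_{j-1})}\\
&=a2^{L+1}\sum_{v\in W}w(v)\le\frac{a2^{L+1}}{k}.
\end{align*}
There are at most $L^2$ choices of $(\ell,j)$. The other bad sequences are reversals of those just considered. So the total is at most $a2^{L+2}L^2/k=1/(4L^L)$.
\end{subproof}

Order $W$ as $v_1,\ldots,v_n$ so that $m(v_1)\ge\dots\ge m(v_n)$. We define a random digraph $D$ on $W$. Each $v\in W$ makes $L$ draws, and each draw returns $u$ with probability $\nu(uv)/m(v)$. All draws are independent. If $v$ draws a vertex $u$ which precedes it in the order, then $vu$ is an arc of $D$. Thus $D$ is acyclic, its out-degrees are at most $L$, and its arcs are edges of $G$.

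Let $B$ be the set of first vertices of the bad sequences which are directed paths of $D$. The arcs of a directed path have distinct tails, and so they arise from independent draws. Hence a sequence $P=(x_0,\ldots,x_\ell)$ is a directed path of $D$ with probability at most $L^\ell\pi(P)/m(x_0)$. By Claim~\ref{cl:bad}, the expectation of $m(B)$ is at most $1/4$. Markov's inequality gives
\begin{equation}\label{eq:markov}
\Pr[m(B)\le 1/2]\ge 1/2.
\end{equation}
Let $D'$ be obtained from $D$ by deleting all arcs whose tail is in $B$.

\begin{claim}\label{cl:color}
In every outcome, the underlying graph of $D'$ has a proper $c$-coloring.
\end{claim}

\begin{subproof}[Proof of Claim~\ref{cl:color}]
Coloring $v_1,\ldots,v_n$ greedily gives a proper coloring $\gamma:W\to[L+1]$ of $D$. Divide $D'$ into four spanning subdigraphs $D_1,\ldots,D_4$, by sorting each arc $vu$ according to whether $(v,u)$ is diffuse and whether $\gamma(v)<\gamma(u)$.

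Let $P$ be a directed path of some $D_i$ with at least one arc. Since $\gamma$ is strictly monotone along $P$, it has at most $L$ arcs. Either all its arcs are diffuse, or none is; in the latter case all their reversals are diffuse. The first vertex of $P$ is not in $B$, and so $P$ is not bad. Therefore $P$ does not contain $q$ vertices which are pairwise adjacent in $G$.

Let $H_i$ be the comparability graph of the reachability order of $D_i$. Every clique of $H_i$ is contained in a directed path of $D_i$. It follows that $\omega(G\cap H_i)<q$, and so $\chi(G\cap H_i)\le f(q)$. The underlying graph of $D_i$ is a subgraph of $G\cap H_i$, and the claim follows from \eqref{eq:product}.
\end{subproof}

\begin{claim}\label{cl:nocolor}
With probability at least $2/3$, the following holds for all $\varphi:W\to[c]$ and all $X\subseteq W$ with $m(X)\le1/2$: some arc $vu$ of $D$ satisfies $v\notin X$ and $\varphi(v)=\varphi(u)$.
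\end{claim}

\begin{subproof}[Proof of Claim~\ref{cl:nocolor}]
Let $W_j:=\{v_1,\ldots,v_j\}$. For $\varphi:W_j\to[c]$ and $i\le j$, let $p_\varphi(i)$ be the probability that one given draw of $v_i$ returns an earlier vertex of the same color as $v_i$. This number depends only on the restriction of $\varphi$ to $W_i$. Call a triple $(j,\varphi,X)$ with $X\subseteq W_j$ \emph{heavy} if
\[
\sum_{i\le j,\ v_i\notin X}p_\varphi(i)\ge\delta j.
\]
For a heavy triple, the probability that no monochromatic arc has its tail in $W_j\setminus X$ is
\[
\prod_{i\le j,\ v_i\notin X}(1-p_\varphi(i))^L\le e^{-\delta Lj}\le(8c)^{-j}.
\]
For each $j$ there are at most $(2c)^j$ triples. So, with probability at least $1-\sum_{j\ge1}4^{-j}=2/3$, every heavy triple has such an arc.

It remains to show that every pair $\varphi,X$ as in the claim restricts to a heavy triple on some $W_j$. Since $s>c$, every clique $K$ with $\lambda_K>0$ has a monochromatic edge. Hence
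\[
\sum_{i=1}^n m(v_i)p_\varphi(i)=\sum_{uv\text{ monochromatic}}\nu(uv)\ge\sum_K\lambda_K=1.
\]
Put $z_i:=p_\varphi(i)$ if $v_i\notin X$, and $z_i:=0$ otherwise. Then $\sum_i m(v_i)z_i\ge 1-m(X)\ge 1/2>\delta m(W)$. With the convention $m(v_{n+1})=0$, summation by parts gives
\[
0<\sum_{i=1}^n m(v_i)(z_i-\delta)=\sum_{j=1}^n\bigl(m(v_j)-m(v_{j+1})\bigr)\sum_{i=1}^j(z_i-\delta).
\]
The differences $m(v_j)-m(v_{j+1})$ are non-negative, so $\sum_{i\le j}z_i>\delta j$ for some $j$, as required.
\end{subproof}

Since $1/2+2/3>1$, some outcome satisfies both the event in \eqref{eq:markov} and the event in Claim~\ref{cl:nocolor}. Taking $X=B$, we see that in this outcome $D'$ has no proper $c$-coloring, contrary to Claim~\ref{cl:color}. Hence $\xi$ exists, and Theorem~\ref{thm:starfree} follows.
\end{proof}

\section{Covering the large cliques of a star-free graph}\label{sec:cover}

Let $\cS$ be a family of subsets of $V(G)$. We call $\cS$ a \emph{$k$-system} if every vertex lies in at most $k$ members of $\cS$, and $\alpha_G(S)\le k$ for all $S\in\cS$. A set of vertices is \emph{$\cS$-rainbow} if no member of $\cS$ contains two of its vertices. The second step of the proof is the following tool.

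\begin{theorem}\label{thm:cover}
For every $t$ there is an integer $k$ such that every $K_{1,t}$-free graph has a $k$-system $\cS$ with no $\cS$-rainbow clique of size $k$.
\end{theorem}

We may assume throughout that $t\ge2$. We will treat cliques in decreasing order of how much the graph branches around them. This is measured by a notion modeled on the branching trees which define Littlestone dimension \cite{Littlestone}. Let $m\ge1$.
\begin{itemize}
\item A \emph{$(0,m)$-fan} is a clique of size $m$.
\item A \emph{$(d+1,m)$-fan} is a clique which is the union of $m$ pairwise disjoint $(d,m)$-fans $X_1,\ldots,X_m$, for which there is an independent set $\{y_1,\ldots,y_m\}$ of size $m$ with $y_i$ complete to $X_i$ for each $i$.
\end{itemize}
The vertices $y_i$ are not part of the fan. So a $(d,m)$-fan has $m^{d+1}$ vertices, and it contains a $(d,m')$-fan for each $m'\in[m]$.

\begin{lemma}\label{lem:fans}
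\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item If a $(d,cm)$-fan is partitioned into at most $c$ classes, then some class contains a $(d,m)$-fan.
\item A $K_{1,t}$-free graph has no $(t,t^2)$-fan.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fans}]
We prove (a) by induction on $d$; for $d=0$ it is the pigeonhole principle. For $d\ge1$, each of the $cm$ constituent $(d-1,cm)$-fans contains a $(d-1,m)$-fan within one class. Some $m$ of these lie in the same class, and their union is a $(d,m)$-fan.

For (b), suppose that there is a $(t,t^2)$-fan. For $i=0,\ldots,t$ we find an independent set $I$ of size $i$ which is complete to some $(t-i,t^2)$-fan. The case $i=0$ is given. Suppose that we have such a set for some $i<t$, and let $X_j,y_j$ ($j\in[t^2]$) be as in the definition of the fan. Each vertex of $I$ is equal or adjacent to at most $t-1$ of the vertices $y_j$. So for some $j$ the set $I\cup\{y_j\}$ is independent of size $i+1$, and it is complete to $X_j$. When $i=t$ we obtain an induced $K_{1,t}$, a contradiction.
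\end{proof}

\begin{lemma}\label{lem:merge}
For all integers $d\ge0$ and $m,k,r\ge1$ there is an integer $n=\Phi(d,m,k,r)>m$ with the following property. Let $\cS$ be a $k$-system of a graph $G$. Let $X_1,\ldots,X_n$ be $\cS$-rainbow $(d,n)$-fans, not necessarily disjoint or distinct, with $\alpha_G(X_1\cup\dots\cup X_n)<r$. Then there are a set $I\subseteq[n]$ of size $m$ and pairwise disjoint $(d,m)$-fans $X_i'\subseteq X_i$ $(i\in I)$ whose union is an $\cS$-rainbow clique.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Call two sets \emph{compatible} if they are disjoint, they are complete or anticomplete to each other, and their union is $\cS$-rainbow. This property passes to subsets.

For $p\ge2$, put $b:=(2p)^{d+1}$ and $g(p):=p\bigl((k+1)b+2^b\bigr)$. We first show that any two $\cS$-rainbow $(d,g(p))$-fans $X$ and $Y$ contain compatible $(d,p)$-fans $X'\subseteq X$ and $Y'\subseteq Y$. Choose a $(d,2p)$-fan $X_0\subseteq X$, so that $|X_0|=b$. Since $Y$ is $\cS$-rainbow, at most $(k+1)b$ of its vertices lie in $X_0$ or share a member of $\cS$ with a vertex of $X_0$. Put each of these in a class of its own, and classify the other vertices of $Y$ by their neighborhoods in $X_0$. By Lemma~\ref{lem:fans}(a), some class contains a $(d,p)$-fan $Y'$. As $p\ge2$, this class is of the second kind. So each vertex of $X_0$ is complete or anticomplete to $Y'$, and another application of Lemma~\ref{lem:fans}(a) gives $X'\subseteq X_0$.

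Let $\ell:=R(m,r)$. Choose $n>\max\{m,\ell\}$ to be at least the result of applying $g$ to $m+1$ a total of $\binom{\ell}{2}$ times. Apply the previous paragraph to each pair among $X_1,\ldots,X_\ell$ in turn, each time passing to smaller fans inside all $\ell$ of them. This yields pairwise compatible $(d,m)$-fans $X_i'\subseteq X_i$ for $i\in[\ell]$. No $r$ of them are pairwise anticomplete, by the bound on the independence number. So some $m$ of them are pairwise complete, and their union is an $\cS$-rainbow clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We prove the following statement by downward induction on $d\in\{0,\ldots,t\}$.
\begin{itemize}
\item[$(*_d)$] There are positive integers $k$ and $m$, depending only on $t$ and $d$, such that every $K_{1,t}$-free graph has a $k$-system $\cS$ with no $\cS$-rainbow $(d,m)$-fan.
\end{itemize}
The theorem follows from $(*_0)$, with the constant $\max\{k,m\}$. By Lemma~\ref{lem:fans}(b), the empty family witnesses $(*_t)$.

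Suppose that $(*_{d+1})$ holds with constants $k$ and $m$. Let $G$ be $K_{1,t}$-free, and let $\cS$ be a $k$-system of $G$ with no $\cS$-rainbow $(d+1,m)$-fan. Put
\[
n_1:=\Phi(d,m,k,t),\qquad n_2:=\Phi(d,n_1,k,n_1),
\]
and note that $2\le n_1<n_2$. For each vertex $v$, let $Y(v)$ be the set of vertices $y$ such that $N(v)\cap N(y)$ contains an $\cS$-rainbow $(d,n_1)$-fan.

\begin{claim}\label{cl:local}
$\alpha_G(Y(v))<n_1$ for every vertex $v$.
\end{claim}

\begin{subproof}[Proof of Claim~\ref{cl:local}]
Suppose that $\{y_1,\ldots,y_{n_1}\}\subseteq Y(v)$ is an independent set of size $n_1$. Choose an $\cS$-rainbow $(d,n_1)$-fan $X_i\subseteq N(v)\cap N(y_i)$ for each $i$. Since $\alpha_G(N(v))<t$, Lemma~\ref{lem:merge} gives $m$ pairwise disjoint $(d,m)$-fans $X_i'\subseteq X_i$ whose union is an $\cS$-rainbow clique. The corresponding vertices $y_i$ show that this clique is a $(d+1,m)$-fan, contrary to the choice of $\cS$.
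\end{subproof}

We now choose sets $Q_1,S_1,Q_2,S_2,\ldots$ for as long as possible, as follows. Let $Q_j$ be a $(d,2n_2)$-fan which is $(\cS\cup\{S_1,\ldots,S_{j-1}\})$-rainbow, and let
\[
S_j:=\{v\in V(G): N(v)\cap Q_j\text{ contains a $(d,n_1)$-fan}\}.
\]
For $v\in Q_j$, Lemma~\ref{lem:fans}(a) shows that $Q_j\setminus\{v\}$ contains a $(d,n_2)$-fan. Hence $Q_j\subseteq S_j$. So no fan is chosen twice, and the process stops. Let $\cS'$ consist of the members of $\cS$ and all the sets $S_j$. Then there is no $\cS'$-rainbow $(d,2n_2)$-fan. Every vertex of $S_j$ has a neighbor in $Q_j$, and so $\alpha_G(S_j)\le t|Q_j|=t(2n_2)^{d+1}$.

\begin{claim}\label{cl:ply}
Every vertex lies in $S_j$ for fewer than $n_2$ values of $j$.
\end{claim}

\begin{subproof}[Proof of Claim~\ref{cl:ply}]
Suppose that $v\in S_j$ for all $j$ in a set $I$ of size $n_2$. For each $j\in I$, choose a $(d,n_1)$-fan $B_j\subseteq N(v)\cap Q_j$. Since $Q_j$ is an $\cS$-rainbow clique, $B_j$ is $\cS$-rainbow and complete to $Q_j\setminus B_j$. Hence $Q_j\setminus B_j\subseteq Y(v)$. The set $B_j$ is too small to contain a $(d,n_2)$-fan, so by Lemma~\ref{lem:fans}(a) there is a $(d,n_2)$-fan $X_j\subseteq Q_j\setminus B_j$.

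The fans $X_j$ $(j\in I)$ are $\cS$-rainbow, and by Claim~\ref{cl:local} their union has independence number less than $n_1$. By Lemma~\ref{lem:merge}, there are $i<j$ in $I$ and $(d,n_1)$-fans $X_i'\subseteq Q_i$ and $X_j'\subseteq Q_j$ which are complete to each other. Then $X_j'\subseteq S_i$. As $|X_j'|\ge2$, this contradicts the choice of $Q_j$.
\end{subproof}

Thus $\cS'$ is a $k'$-system for $k':=\max\{k+n_2,\ t(2n_2)^{d+1}\}$, and $(*_d)$ holds with the constants $k'$ and $2n_2$. This proves Theorem~\ref{thm:cover}.
\end{proof}

\section{A characterization of intersectionwise \texorpdfstring{$\chi$}{chi}-guarding classes}\label{sec:proof}

We can now put the two steps together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three classes named in (ii) are $\chi$-bounded, so (i) implies (ii). By Theorem~\ref{thm:obstructions}, (ii) implies (iii). A graph as in (iv) is the union of a $k$-colorable graph and $k$ graphs whose components have independence number at most $k$. Such a graph is $(k+1,k,k+1)$-decomposable, so (iv) implies (v). By Theorem~\ref{thm:sufficient}, (v) implies (i).

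It remains to prove that (iii) implies (iv). Let $f$ be a $\chi$-bounding function for $\cC\gcap\Comp$. Let $s$ and $t$ be given by Theorem~\ref{thm:starfree}, let $k$ be given by Theorem~\ref{thm:cover} for this $t$, and put $n:=R(k,s)$. Let $G\in\cC$, and let $G^*$ be as in Theorem~\ref{thm:starfree}. Let $\cS$ be a $k$-system of $G^*$ such that $G^*$ has no $\cS$-rainbow clique of size $k$.

Independent sets of $G$ are independent in $G^*$, so $\cS$ is also a $k$-system of $G$. Moreover, $G$ has no $\cS$-rainbow clique of size $n$. Indeed, such a clique would contain a clique of $G^*$ of size $k$ or an independent set of $G^*$ of size $s$, and both are impossible.

For each vertex, list the members of $\cS$ which contain it, in any order. For $i\in[k]$, define a partition $\mathcal{P}_i$ of $V(G)$ by putting two vertices in the same part if their lists have the same $i$th entry. A vertex whose list has fewer than $i$ entries forms a part by itself. Every part $P$ satisfies $\alpha_G(P)\le k$. Let $G_0$ be obtained from $G$ by deleting the edges which have both ends in a common part of some $\mathcal{P}_i$.

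\begin{claim}\label{cl:omega}
$\omega(G_0)<nk^2$.
\end{claim}

\begin{subproof}[Proof of Claim~\ref{cl:omega}]
Let $K$ be a clique of $G_0$. No two vertices of $K$ have the same member of $\cS$ in the same position of their lists. So each member of $\cS$ contains at most $k$ vertices of $K$. Hence each vertex of $K$ shares a member of $\cS$ with at most $k(k-1)<k^2$ others. A greedy choice gives an $\cS$-rainbow subset of $K$ of size at least $|K|/k^2$, and so $|K|/k^2<n$.
\end{subproof}

Number the parts of each $\mathcal{P}_i$, and let $p_i(v)$ be the number of the part containing $v$. For $\varepsilon\in\{-1,1\}^k$, let $H_\varepsilon$ be the comparability graph of the partial order on $V(G)$ in which $u$ is below $v$ if
\[
\varepsilon_i\,p_i(u)<\varepsilon_i\,p_i(v)\qquad\text{for all }i\in[k].
\]
Two vertices are adjacent in some $H_\varepsilon$ exactly when they lie in different parts of every $\mathcal{P}_i$. Thus $G_0$ is the union of the $2^k$ graphs $G\cap H_\varepsilon$. By Claim~\ref{cl:omega}, each of them has chromatic number at most $f(nk^2)$. By \eqref{eq:product}, we have $\chi(G_0)\le f(nk^2)^{2^k}$. This bound and $k$ depend only on $\cC$. Repeating one of the partitions if necessary, we obtain (iv).
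\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Let $k$ be as in Theorem~\ref{thm:main}(iv), and let $g$ be a $\chi$-bounding function for $\cB$. Let $G\in\cC$ and $H\in\cB$; we may assume that $V(G)=V(H)$. Put $\omega:=\omega(G\cap H)$.

Let $P$ be a part of one of the $k$ partitions of $V(G)$. A clique of $H[P]$ contains neither a clique of $G$ of size $\omega+1$ nor an independent set of $G$ of size $k+1$. Hence $\omega(H[P])<R(\omega+1,k+1)\le(\omega+k)^k$. So, for each partition, the edges of $G\cap H$ inside its parts form a graph of chromatic number at most $g((\omega+k)^k)$. By \eqref{eq:product},
\[
\chi(G\cap H)\le k\cdot g\bigl((\omega+k)^k\bigr)^k.
\]
This is a polynomial in $\omega$ if $g$ is a polynomial. Taking $\cB$ to be the class of complete graphs gives the statement about $\cC$ itself.
\end{proof}

\section{Sharpness and open problems}\label{sec:limits}

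\subsection{The conditions of Theorem~\ref{thm:main}}

None of the three requirements in (iii) can be dropped. Complete multipartite graphs and trivially perfect graphs are comparability graphs, and $\Comp\gcap\Comp$ is $\chi$-bounded \cite[Proposition 5.8]{Gyarfas}. Complete multipartite graphs exclude the trivially perfect graph $K_1+K_2$, and trivially perfect graphs exclude the complete multipartite graph $C_4$. Line graphs exclude $K_{1,3}$, which is of both kinds. So each of these three classes meets two of the requirements, and by Theorem~\ref{thm:obstructions} none of them is \g.

Also, the number of graphs in a decomposition cannot be bounded by an absolute constant.

\begin{proposition}\label{prop:hamming}
For every positive integer $t$ there is an \g{} class $\cC$ such that, for all $k$ and $r$, some graph in $\cC$ is not $(t,k,r)$-decomposable.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:hamming}]
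Let $G_n$ be the graph on $[n]^{t+1}$ in which two tuples are adjacent if they differ in exactly one coordinate. It is a union of $t+1$ graphs whose components are complete. So, by Theorem~\ref{thm:sufficient}, the induced subgraphs of the graphs $G_n$ form an \g{} class.

Fix $k$ and $r\ge2$, and suppose that $G_n$ is the union of spanning subgraphs $F_1,\ldots,F_t$ with $k$-colorings as in the definition of $(t,k,r)$-decomposability. Label each vertex by its $t$ colors, and label each edge by an index $i$ such that it belongs to $F_i$. If $n$ is large, the product Ramsey theorem \cite[Section 5.1]{GRS} gives sets $A_1,\ldots,A_{t+1}\subseteq[n]$ of size $r$ such that, within $A_1\times\dots\times A_{t+1}$, all vertices have the same label and the label of an edge depends only on its direction. Two directions have the same label $i$. An $r\times r$ slice in these two directions is connected and monochromatic in $F_i$, and its diagonal is an independent set of size $r$. This is a contradiction.
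\end{proof}

\subsection{Classes defined by finitely many forbidden induced subgraphs}

Theorem~\ref{thm:main} applies to these classes, but it does not give a test which can be read off from the list $\cH$ of forbidden graphs. By \cite[Section 4.3]{CKS}, if $\cH$ is finite and the class of $\cH$-free graphs is \g, then $\cH$ contains a forest, a line graph of a forest, a complete multipartite graph, and a trivially perfect graph. These four conditions are not sufficient, as the next example shows. We claim no priority for it over the work on two forbidden graphs announced in \cite{CKS}.

Let $J$ consist of two triangles $xa_1a_2$ and $xb_1b_2$ sharing only $x$, together with one pendant vertex at each of $a_1,a_2,b_1,b_2$. Then $J$ is the line graph of a tree. The graph $K_{1,4}$ is a forest which is complete multipartite and trivially perfect. So $\{K_{1,4},J\}$ satisfies all four conditions.

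\begin{proposition}\label{prop:example}
The class of $\{K_{1,4},J\}$-free graphs is not \g.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Consider the increasing $5$-tuples $x=(x_1,\ldots,x_5)$ with entries in $[n]$. If $y$ has the form $(x_2,x_3,x_4,x_5,\ast)$, we call $y$ a \emph{successor} of $x$, and $x$ a \emph{predecessor} of $y$. The shift graph joins each tuple to its successors. It is triangle-free, and its chromatic number tends to infinity with $n$ \cite{EH}. Let $C_i$ be the set of tuples with third entry $i$, and let $G$ be obtained from the shift graph by making every $C_i$ a clique. The intersection of $G$ with the complete multipartite graph whose parts are the sets $C_i$ is the shift graph. Since complete multipartite graphs are perfect, it suffices to show that $G$ is $\{K_{1,4},J\}$-free.

Every tuple $x$ satisfies $N(x)\subseteq C_{x_2}\cup C_{x_3}\cup C_{x_4}$, so $G$ is $K_{1,4}$-free. Suppose that $G$ has an induced copy of $J$, labeled as above. The sets $\{a_1,a_2\}$ and $\{b_1,b_2\}$ are anticomplete, so we may assume that the first is disjoint from $C_{x_3}$. Then each $a_i$ is a successor or a predecessor of $x$. No successor of $x$ is adjacent to a predecessor of $x$, so by symmetry we may assume that both are successors. Thus $a_1,a_2\in C_{x_4}$, and their neighbors lie in $C_{x_3}\cup C_{x_4}\cup C_{x_5}$. The pendant vertex at $a_i$ is adjacent to neither $x$ nor $a_{3-i}$, so it lies in $C_{x_5}$. Hence these two pendant vertices are adjacent, a contradiction.
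\end{proof}

We leave two problems open.

\begin{problem}
Give an explicit description of the finite sets $\cH$ for which the class of $\cH$-free graphs is decomposable.
\end{problem}

Two of the three test classes in Theorem~\ref{thm:main}(ii) consist of perfect graphs. Line graphs are needed only to rule out the complete multipartite graphs. So the perfect graphs alone form a sufficient test class if and only if the next problem has a negative answer.

\begin{problem}
Is the graph-intersection of the complete multipartite graphs with the perfect graphs $\chi$-bounded?
\end{problem}

\end{document}
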